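\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\sk{{\mathsf k}}
\newcommand\bG{{\mathbf G}}
\newcommand\bT{{\mathbf T}}
\newcommand\bB{{\mathbf B}}
\newcommand\bN{{\mathbf N}}
\newcommand\sG{{\mathsf G}}
\newcommand\sT{{\mathsf T}}
\newcommand\sU{{\mathsf U}}
\newcommand\bO{{\mathbb O}}
\newcommand\bF{{\mathbb F}}
\newcommand\Fl{\overline{\mathbb F}_\ell}
\newcommand\Zl{\overline{\mathbb Z}_\ell}
\newcommand\fg{{\mathfrak g}}
\newcommand\fu{{\mathfrak u}}
\newcommand\CH{{\mathcal H}}
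\newcommand\CB{{\mathcal B}}
\newcommand\CU{{\mathcal U}}
\newcommand\CI{{\mathcal I}}
\newcommand\WF{{\mathsf{WF}}}
\newcommand\AZ{{\mathsf{AZ}}}
\newcommand\sgn{{\mathrm{sgn}}}
\newcommand\spe{{\mathrm{sp}}}
\newcommand\bj{{\mathbf j}}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\val{val}

\begin{document}

\title[The wavefront set modulo $\ell$]{The Wavefront Set modulo $\ell$:\\ Sharper bounds and non-special orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wavefront set of a complex representation of a reductive $p$-adic group is expected to consist of special nilpotent orbits, bounded by the Spaltenstein dual of a Langlands parameter. We show that the picture changes modulo a bad prime $\ell$. For tame principal series whose inertial parameter has $\ell$-power order and whose unramified part is real, we prove a sharper bound for those constituents of the reduction modulo $\ell$ that have vectors of level one. It is given by the Lusztig--Sommers dual of the $\ell$-adic monodromy, and it is attained. Consequently, for large $p$ and under a congruence on the residue field, every nilpotent orbit of every split simple group, with one possible exception in $E_8$, is the wavefront set of an irreducible representation in characteristic $2$, $3$ or $5$. For classical groups we determine exactly which orbits occur: all of them if $\ell=2$, and the special ones if $\ell$ is odd.
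\end{abstract}

\maketitle

\section{\bf Introduction: a bound modulo $\ell$}

Let $\sk$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue field $\bF_q$. Fix a prime $\ell\ne p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$.

Let $\bG$ be a split connected reductive group with connected centre and irreducible root system $\Phi$. Fix a split maximal torus and a Borel subgroup $\bT\subset\bB$. Put $Y=X_*(\bT)$, and let $W$ be the Weyl group. The complex group and its dual are written $G\supset T$ and $G^\vee\supset T^\vee$. Let $K_1$ be the kernel of $\bG(\mathfrak o)\to\bG(\bF_q)$. Throughout, $p$ is large with respect to the root datum, and the hypotheses of \cite{DB} hold for $\bG$ and $\sk$.

\subsection{Wavefront sets}
Let $\sigma$ be an irreducible smooth representation of $\bG(\sk)$ over $\mathbb C$ or $\Fl$. In the second case, its restrictions to open pro-$p$ subgroups lift uniquely to characteristic zero, and the resulting character has a local character expansion, by Tsai \cite{Ts}. In either case, $\WF(\sigma)$ denotes the set of maximal \emph{geometric} nilpotent orbits that contribute to the expansion. Geometric orbits over different fields are identified by their weighted Dynkin diagrams, and $\le$ is the closure order. We also identify unipotent classes with nilpotent orbits.

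Two expectations guide the theory over $\mathbb C$. The first is that $\WF(\pi)$ consists of special orbits. M\oe glin \cite{Mo} proved this for classical groups; see \cite{JLS,LoSa} for exceptional groups. The second is the conjecture of Ciubotaru--Kim \cite{CK1} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS}:
\begin{equation}\label{e:complex}
\WF(\pi)\le d^\vee(G^\vee\cdot u).
\end{equation}
Here $u$ is the unipotent part of the Langlands parameter of the Aubert--Zelevinsky dual $\AZ(\pi)$, and $d^\vee$ is Spaltenstein's duality, whose image is the set of special orbits. Cases of \eqref{e:complex} are proved in \cite{CMBO,CK1,AC}. The purpose of this paper is to find what replaces these statements over $\Fl$.

\subsection{The Lusztig--Sommers duality}
For $s\in T$ and $t\in T^\vee$, set
\[
\Phi_s=\{\alpha\in\Phi:\alpha(s)=1\},\qquad \Phi_t=\{\alpha\in\Phi:\alpha^\vee(t)=1\}.
\]
Let $W_s$, $W_t$, $W_{s,t}$ be the Weyl groups of $\Phi_s$, $\Phi_t$, $\Phi_s\cap\Phi_t$. Let $G_s\subset G$ and $H^\vee\subset G^\vee$ be the connected centralizers of $s$ and $t$.

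For $E\in\Irr W$, let $\bO(E)=\bO^G(E)$ be its Springer support, normalized so that the trivial representation corresponds to the principal orbit. Let $E^\spe$ be the special representation in the family of $E$. Using truncated induction, define
\[
\bj(t,E)=\bj^G(t,E)=\bO\big(j_{W_t}^W(E^\spe)\big),\qquad E\in\Irr W_t .
\]
The representation $j_{W_t}^W(E^\spe)$ is attached to the trivial local system \cite{Lu3}. If $u\in H^\vee$ is unipotent, let $E(u)\in\Irr W_t$ be its Springer representation for the trivial local system. The duality of Lusztig \cite[\S13.3]{Lu1} and Sommers \cite{So} is
\[
d_S^\vee(tu)=\bj(t,E(u)\otimes\sgn).
\]
It reaches every nilpotent orbit \cite{So,Lu3}, and $d_S^\vee(tu)\le d^\vee(G^\vee\cdot u)$; see \cite{CK2} for a comparison of the two. It is order-reversing in $u$, by \cite{Ok} (see also \cite[\S2.3]{CMBO}):
\begin{equation}\label{e:monotone}
u\le u'\text{ in }H^\vee\quad\Longrightarrow\quad d_S^\vee(tu')\le d_S^\vee(tu).
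\end{equation}
Following Chaneb's work on finite groups \cite{Ch}, we call an orbit \emph{$\ell$-special} if it equals $d_S^\vee(tu)$ for some $t$ of $\ell$-power order.

\subsection{Langlands parameters}\label{s:param}
A choice of generator of $\bF_q^\times$ identifies the characters $\theta$ of $\bT(\bF_q)$ with the elements $t\in T^\vee$ such that $t^{q-1}=1$. Inflate $\theta$ to $\bT(\mathfrak o)$, and extend it to $\bT(\sk)$ trivially on the elements $y(\varpi)$, $y\in Y$. Let $\nu$ be an unramified character of $\bT(\sk)$ with positive real values. We consider irreducible subrepresentations
\begin{equation}\label{e:pi}
\pi\subset i_{\bB(\sk)}^{\bG(\sk)}(\theta\nu)
\end{equation}
of the normalized principal series.

By Roche \cite{Ro}, $\pi$ corresponds to a simple module $M_\pi$, with real central character, over the Iwahori--Hecke algebra of the split group $\mathbf H$ dual to $H^\vee$. Let $u\in H^\vee$ be the unipotent part of the Kazhdan--Lusztig parameter of the Iwahori--Matsumoto dual of $M_\pi$ \cite{KL,Re2}. We say that $\pi$ has \emph{monodromy} $tu$. The name reflects the fact that a generator of tame inertia acts through $tu$ in the corresponding $\ell$-adic Langlands parameter.

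Every unipotent $u\in H^\vee$ occurs. Indeed, let $h$ be the neutral element of an $\mathfrak{sl}_2$-triple for $u$, and take for $M_\pi$ the dual of the tempered module with parameter $(q^{h/2},u,1)$. We denote the resulting representation by $\pi(t,u)$.

If the values of $\nu$ are $\ell$-adic units, then $\pi$ is integral and has a semisimplified reduction $r_\ell(\pi)$, of finite length \cite{Vi1}. This applies to $\pi(t,u)$.

\subsection{Results}
The bound \eqref{e:complex} sees only $u$. Modulo $\ell$, the semisimple part of the monodromy enters as well.

\begin{theorem}[Upper bound]\label{t:bound}
Let $\pi$ as in \eqref{e:pi} be integral, with monodromy $tu$, where $t$ has $\ell$-power order.
\begin{enumerate}
\item If $\sigma$ is a constituent of $r_\ell(\pi)$ and $\sigma^{K_1}\neq0$, then $\WF(\sigma)\le d_S^\vee(tu)$.
\item If $\pi=\pi(t,u)$, then $\WF(\sigma)=\{d_S^\vee(tu)\}$ for at least one such $\sigma$.
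\end{enumerate}
\end{theorem}

\begin{theorem}[Realization of orbits]\label{t:real}
Let $\bG'$ be a split simple group over $\sk$ with root system $\Phi$, and let $\bO$ be a nilpotent orbit.
\begin{enumerate}
\item Suppose $\bO=d_S^\vee(tu)$, where the order of $t$ is a power of $\ell$ dividing $q-1$. Then some irreducible subquotient $\sigma$ of an unramified principal series of $\bG'(\sk)$ over $\Fl$ has $\WF(\sigma)=\{\bO\}$.
\item Suppose $\bO$ is not the orbit $A_5+A_1$ of $E_8$. Then there is $n\in\{2,3,4,5\}$, depending only on $\bO$, such that the conclusion of (1) holds whenever $\ell\mid n$ and $q\equiv1\pmod n$. In the classical types one can take $n=2$.
\end{enumerate}
\end{theorem}

For instance, $SO(2n+1)$, $Sp(2n)$ and $F_4$ have irreducible representations modulo $2$ whose wavefront set is the minimal orbit. So does $G_2$ modulo $3$, if $q\equiv1\pmod 3$. We expect that no orbits occur other than those produced by this mechanism.

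\begin{conjecture}\label{c:special}
The wavefront set of an irreducible $\Fl$-representation of $\bG(\sk)$ consists of $\ell$-special orbits.
\end{conjecture}

\begin{theorem}[Classical groups]\label{t:classical}
Let $\bG'$ be split simple of type $B$, $C$ or $D$. The orbits that belong to the wavefront set of some irreducible $\Fl$-representation of $\bG'(\sk)$, of any depth, are:
\begin{enumerate}
\item all nilpotent orbits, if $\ell=2$;
\item exactly the special orbits, if $\ell$ is odd.
\end{enumerate}
\end{theorem}

The wavefront set of a depth-zero representation can be read off from its parahoric restrictions \cite{BM}. At the point fixed by $\bG(\mathfrak o)$, Lusztig's formula for finite groups gives the bound $d_S^\vee(tu)$. The difficulty lies in the other points of the building, where $\pi$ does have larger orbits. Sections \ref{s:springer} and \ref{s:ps} show that larger orbits can only arise at points whose order is divisible by $\ell$. In section \ref{s:red} we eliminate those points by a ramified base change of $\ell$-power degree, which works only in characteristic $\ell$.

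\begin{remark}
Some instances of Theorem \ref{t:real} can be obtained from earlier work. The Weil representation modulo $2$ is a representation of the symplectic group itself \cite{CT,Tr}. In the same way, a theta representation of a cover of $\ell$-power degree reduces to a representation of the linear group; the wavefront sets of theta representations are studied in \cite{GT}. For inner forms of $GL(n)$, where every orbit is special, modular germs are studied in \cite{HV}.

The base change argument uses the Brauer homomorphism. Its use for $p$-adic groups goes back to Treumann--Venkatesh \cite{TV}; see also \cite{Fe,Co}.
\end{remark}

\begin{remark}
We do not prove \eqref{e:complex} in general. Conjecture \ref{c:special} is left open for exceptional groups, and we do not decide whether $A_5+A_1$ occurs in $E_8$.
\end{remark}

\section{\bf Springer supports and elements of coprime order}\label{s:springer}

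\subsection{Finite reductive groups}\label{s:finite}
Let $\sG$ be a split connected reductive group over a finite field $\bF$ of large characteristic, with split maximal torus $\sT$. Fix a nontrivial additive character $\psi$ and a nondegenerate invariant form $\langle\,,\rangle$ on the Lie algebra $\fg$.

A rational nilpotent element $X$ will always be chosen in its orbit so that it has an associated cocharacter $\lambda$ with values in $\sT$. Thus $X\in\fg(2)$ for the grading defined by $\lambda$. Put $\fu=\bigoplus_{i\le-2}\fg(i)$ and $\sU=\exp\fu(\bF)$, and define
\[
\psi_X(\exp Z)=\psi(\langle X,Z\rangle),\qquad e_X=|\sU|^{-1}\sum_{v\in\sU}\psi_X(v)^{-1}v .
\]
Inducing the character $\psi_X$ to $\sG(\bF)$ gives a multiple of Kawanaka's generalized Gelfand--Graev representation. We use the following known facts. In them, $t$ is a rational point of the dual torus, $\theta$ is the corresponding character of $\sT(\bF)$, and $E\in\Irr W_t$.

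\begin{enumerate}
\item[(F1)] For $\tau\in\Irr\sG(\bF)$, the geometric orbits of the elements $X$ with $e_X\tau\neq0$ have a greatest element $\WF(\tau)$. See \cite[Theorem 11.2]{Lu2}, \cite[Th\'eor\`eme 9.1]{AA} and \cite{Ta}.

\item[(F2)] Suppose the centre of $\sG$ is connected. For $w\in W_t$, the element $t$ defines a character $\theta_w$ of $\sT_w(\bF)$, of the same order as $t$. Every irreducible constituent of
\[
R_{t,E}=|W_t|^{-1}\sum_{w\in W_t}\tr(w,E)\,R_{\sT_w}^{\sG}(\theta_w)
\]
has wavefront set $\bj(t,E\otimes\sgn)$. See \cite[Theorem 4.23]{Lu1}, \cite[\S\S10--11]{Lu2} and the account in \cite[\S\S2--3]{CK2}.

\item[(F3)] The Hecke algebra of the principal series induced from $\theta$ contains the Hecke algebra of $W_t$. If the Hecke module of a constituent $\tau$ contains the deformation of $E$, then $\WF(\tau)=\bj(t,E\otimes\sgn)$. When the centre is connected, this is the formula in (F2), since $\tau$ lies in the family of $E$. The general case follows by a regular embedding.

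\item[(F4)] For a representation $M$ of $W$, let $Q_M=|W|^{-1}\sum_w\tr(w,M)Q_{\sT_w}$ be the corresponding Green function. If $M$ is irreducible, then $Q_{M\otimes\sgn}\circ\exp$ agrees, on nilpotent elements, with the Fourier transform of a nonzero multiple of the trace function of the Springer intersection cohomology complex of $M$. This complex is supported on $\overline{\bO(M)}$. See \cite{Sp,Ka}.
\end{enumerate}

\subsection{Two inequalities}
The next lemma concerns only Weyl groups. It holds for any connected complex reductive group $G$. Inequalities of this type for $s=1$ are studied in \cite{AA}.

\begin{lemma}\label{l:coprime}
Let $s\in T$ and $t\in T^\vee$ have finite coprime orders, and let $E\in\Irr W_t$. Every irreducible constituent $E'$ of $M=\Res_{W_s}\Ind_{W_t}^WE$ satisfies
\[
G\cdot\bO^{G_s}(E')\le\bj(t,E).
\]
\end{lemma}

\begin{proof}
A regular embedding of $G$ replaces $T^\vee$ by an extension with torus kernel. Such an extension splits, so $t$ lifts to an element of the same order. We may therefore assume that the centre of $G$ is connected. Choose a finite field $\bF$ of large characteristic such that the orders of $s$ and $t$ divide $|\bF^\times|$. Let $\sG$ be the split group over $\bF$ with the root datum of $G$. We regard $s$ and $t$ as rational points of $\sT$ and of its dual.

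Put $R=R_{t,E\otimes\sgn}$, and let $v\in\sG_s(\bF)$ be unipotent. The character formula \cite[Theorem 4.2]{DL} reads
\[
R_{\sT_w}^\sG(\theta_w)(sv)=|\sG_s(\bF)|^{-1}\sum_{g\in\sG(\bF),\ g^{-1}sg\in\sT_w}\theta_w(g^{-1}sg)\,Q^{\sG_s}_{g\sT_wg^{-1}}(v).
\]
Since the orders are coprime, every factor $\theta_w(g^{-1}sg)$ equals $1$. Thus $R(sv)$ is the value at $sv$ of the unipotent almost character attached to $\Ind_{W_t}^W(E\otimes\sgn)$. Collecting terms according to the rational maximal tori $\sT'$ of $\sG_s$, of type $w_{\sT'}\in W_s$, we get
\begin{equation}\label{e:descent}
R(sv)=|\sG_s(\bF)|^{-1}\sum_{\sT'}|\sT'(\bF)|\tr(w_{\sT'},M\otimes\sgn)\,Q^{\sG_s}_{\sT'}(v)=Q^{\sG_s}_{M\otimes\sgn}(v).
\end{equation}

It is enough to bound an orbit $\bO'$ that is maximal among the Springer supports of the constituents of $M$. By (F4), on nilpotent elements, $Q^{\sG_s}_{M\otimes\sgn}\circ\exp$ is the Fourier transform of an invariant function $\phi$ supported on the closures of these orbits. On $\bO'(\bF)$, the function $\phi$ is a nontrivial combination of trace functions of distinct irreducible local systems. Hence $\phi(X)\neq0$ for some $X\in\bO'(\bF)$.

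Let $\sU$ and $\psi_X$ be attached to $X$ in $\sG$. They are stable under $s$, and the group attached to $X$ in $\sG_s$ is $\sU^s$. By Fourier inversion, the sum
\begin{equation}\label{e:sum}
|\sU^s|^{-1}\sum_{v\in\sU^s}\psi_X(v)^{-1}Q^{\sG_s}_{M\otimes\sgn}(v)
\end{equation}
is a nonzero multiple of the sum of $\phi$ over $X+\bigoplus_{i\le1}\fg_s(i)$. This affine space is the product of the unipotent group $\exp\bigoplus_{i\le-1}\fg_s(i)$ and the Slodowy slice at $X$, via the adjoint action. The slice meets $\bO'$ only in $X$, and otherwise meets only larger nilpotent orbits. So \eqref{e:sum} is a nonzero multiple of $\phi(X)$.

The orders of $s$ and $\sU$ are coprime. Therefore the map $\sU\times\sU^s\to s\sU$, $(a,v)\mapsto asva^{-1}$, is surjective with fibres of size $|\sU^s|$. Together with \eqref{e:descent}, this shows that \eqref{e:sum} equals
\[
|\sU|^{-1}\sum_{v\in\sU}\psi_X(v)^{-1}R(sv)=R(se_X).
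\]
It follows that $e_X\tau\neq0$ for some irreducible constituent $\tau$ of $R$. Now (F1) and (F2) give $G\cdot\bO'\le\bj(t,E)$.
\end{proof}

We return to the assumption that $\Phi$ is irreducible. For $u\in H^\vee$ unipotent, let $H^*(\CB_u)$ be the total Springer representation of $W_t$, with trivial action in degree zero.

\begin{proposition}\label{p:weyl}
Let $s$ and $t$ have finite coprime orders, and assume $\Phi_t\neq\Phi$. If $E_1\in\Irr W_{s,t}$ occurs in the restriction of $H^*(\CB_u)$, then
\[
G\cdot\bj^{G_s}(t,E_1\otimes\sgn)\le d_S^\vee(tu).
\]
\end{proposition}

\begin{proof}
Choose a constituent $E$ of $H^*(\CB_u)$ whose restriction contains $E_1$. Then $u\le\bO^{H^\vee}(E)$. Write
\[
E_2=j_{W_{s,t}}^{W_t}(E_1^\spe)=E(u').
\]
Apply Lemma \ref{l:coprime} to the group $H^\vee$, its identity element, and the element $s$ of its dual torus. Since $E$ occurs in $\Ind_{W_{s,t}}^{W_t}E_1$, this gives $\bO^{H^\vee}(E)\le u'$. By \eqref{e:monotone},
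\begin{equation}\label{e:step1}
\bj(t,E_2\otimes\sgn)=d_S^\vee(tu')\le d_S^\vee(tu).
\end{equation}

Let $D_1=(E_1\otimes\sgn)^\spe$. We claim that some $D$ in the family of $E_2\otimes\sgn$ contains $D_1$ on restriction to $W_{s,t}$. Tensoring with $\sgn$ preserves special representations, except in one family of $E_7$ and two families of $E_8$ \cite[\S11.3]{Ca}. If none of these is involved, then $D_1=E_1^\spe\otimes\sgn$, and $D=E_2\otimes\sgn$ works. Otherwise, since $\Phi_t\ne\Phi$, the component of $\Phi_s\cap\Phi_t$ in question has type $E_7$ and is a full component of $\Phi_t$. On that factor, restriction and $j$-induction are the identity. We then obtain $D$ from $E_2\otimes\sgn$ by replacing its $E_7$-factor with that of $D_1$, which lies in the same family.

Next we show that $W_s\cap W_t=W_{s,t}$. The component group of the centralizer of a semisimple element of order $n$ has exponent dividing $n$ \cite[II.4]{SS}. The quotient $(W_s\cap W_t)/W_{s,t}$ embeds in this component group for $t$ in the dual of $G_s$, and also for $s$ in the dual of $H^\vee$. Its exponent divides two coprime integers, so it is trivial.

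By the Mackey formula, $\Res_{W_s}\Ind_{W_t}^WD$ therefore contains $\Ind_{W_{s,t}}^{W_s}D_1$, and in particular $j_{W_{s,t}}^{W_s}D_1$. A second application of Lemma \ref{l:coprime} gives
\[
G\cdot\bj^{G_s}(t,E_1\otimes\sgn)\le\bj(t,D)=\bj(t,E_2\otimes\sgn).
\]
We conclude by \eqref{e:step1}.
\end{proof}

\section{\bf Tame principal series}\label{s:ps}

\subsection{Parahoric restriction}
Identify the apartment of $\bT$ with $Y\otimes\mathbb R$, using $\val(\varpi)=1$. For $x\in Y\otimes\mathbb Q$, let $\bG(\sk)_{x,0}\supset\bG(\sk)_{x,0+}$ be the parahoric subgroup and its pro-unipotent radical. The reductive quotient $\sG_x$ has root system $\Phi_s$, where $s=\exp(2\pi\sqrt{-1}\,x)\in T$. We call the order of $s$ the \emph{order} of $x$.

Let $X$ be a rational nilpotent element of the Lie algebra of $\sG_x$. Pull back $(\sU,\psi_X)$ to a character of an open pro-$p$ subgroup of $\bG(\sk)_{x,0}$. The associated idempotent $e_{x,X}$ acts on smooth representations over $\mathbb C$, $\Zl$ and $\Fl$. Let $\bO_X$ be the $G$-saturation of the orbit of $X$. Its weighted Dynkin diagram is given by the cocharacter $\lambda$ of $X$.

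\begin{lemma}\label{l:BM}
Let $\sigma$ be irreducible of depth zero, over $\mathbb C$ or $\Fl$. Then $\WF(\sigma)$ is the set of maximal orbits $\bO_X$, where $(x,X)$ ranges over the pairs with $e_{x,X}\sigma\neq0$.
\end{lemma}

\begin{proof}
Over $\mathbb C$, this is due to Barbasch and Moy \cite{BM}; see also \cite{Ok}. We recall why the argument also applies over $\Fl$.

Each pair $(x,X)$ lifts to a rational nilpotent orbit $\mathcal O\subset\bO_X$, and every rational nilpotent orbit arises in this way. The Fourier transform of the orbital integral of $\mathcal O'$ vanishes on $e_{x,X}$ unless $\mathcal O\subset\overline{\mathcal O'}$, and it is nonzero if $\mathcal O'=\mathcal O$. The lifted character of $\sigma$ takes the value $\dim e_{x,X}\sigma$ on $e_{x,X}$. The claim follows from this triangularity, once the local character expansion is known on all topologically unipotent elements. That range of validity is proved in \cite{DB} over $\mathbb C$, and in \cite[\S2]{Ts} over $\Fl$.
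\end{proof}

Let $I_1$ be the pro-$p$ Iwahori subgroup of $\bG(\mathfrak o)$ defined by $\bB$, and let $\CH$ be its complex Hecke algebra. Let $\bN$ be the normalizer of $\bT$. The algebra $\CH$ has a basis $(T_n)$ indexed by
\begin{equation}\label{e:group}
\bN(\sk)/(\bT(\sk)\cap I_1)\cong Y\rtimes\bN(\bF_q),
\end{equation}
where the isomorphism depends on $\varpi$. By \cite{Vi2}, its relations are $T_nT_{n'}=T_{nn'}$ when the lengths add, and
\begin{equation}\label{e:quad}
T_{n_a}^2=qT_{n_a^2}+\sum_{c\in\bF_q^\times}T_{\alpha^\vee(c)}T_{n_a}
\end{equation}
for each simple affine root $a$ with gradient $\alpha$. Taking $I_1$-invariants is an equivalence between the tame principal series blocks and the $\CH$-modules.

Let $\varepsilon_\theta\in\CH$ be the idempotent attached to $\theta$. Roche's isomorphism between $\varepsilon_\theta\CH\varepsilon_\theta$ and the Iwahori--Hecke algebra of $\mathbf H$ preserves supports in $Y\rtimes W_t$, and $M_\pi=\varepsilon_\theta\pi^{I_1}$.

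\begin{proposition}\label{p:par}
Let $\pi$ as in \eqref{e:pi} have monodromy $tu$.
\begin{enumerate}
\item Assume that $\Phi_t\ne\Phi$, and that the orders of $x$ and $t$ are coprime. If $e_{x,X}\pi\neq0$, then $\bO_X\le d_S^\vee(tu)$.
\item If $\pi=\pi(t,u)$, then $e_{0,X}\pi\ne0$ for some $X$ with $\bO_X=d_S^\vee(tu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following consequence of the Kazhdan--Lusztig construction for real central characters; see \cite{KL,Re1,Re2} and its use in \cite{CMBO}. Let $W'$ be a finite standard parabolic subgroup of the affine Weyl group of $\mathbf H$, embedded in $W_t$ by taking linear parts. Then the restriction of $M_\pi$ to the Hecke algebra of $W'$ deforms to a subrepresentation of $\Res_{W'}H^*(\CB_u)$. If $\pi=\pi(t,u)$ and $W'=W_t$, this subrepresentation contains $E(u)$. Part (2) now follows from (F3) and (F1).

For (1), we may assume that $x$ lies in the closure of the base alcove. Choose an irreducible constituent $\tau$ of $\pi^{\bG(\sk)_{x,0+}}$ with $e_X\tau\neq0$. By the Mackey formula, $\tau$ belongs to the principal series of $\sG_x(\bF_q)$ induced from $w\theta$, for some $w\in W$. Changing $w$ within $wW_t$, we arrange that $w\Phi_t^+\subset\Phi^+$. Then $x'=w^{-1}x$ lies in the closure of the base alcove of $\mathbf H$.

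Suppose that $\alpha$ is a simple root and $\theta'\circ\alpha^\vee\ne1$. By \eqref{e:quad}, $T_{n_\alpha}^2\varepsilon_{\theta'}$ is a nonzero multiple of $\varepsilon_{\theta'}$. Together with the braid relations, this shows that conjugation by $T_{n_\alpha}$ is an isomorphism
\[
\varepsilon_{\theta'}\CH\varepsilon_{\theta'}\longrightarrow\varepsilon_{s_\alpha\theta'}\CH\varepsilon_{s_\alpha\theta'}
\]
which acts on supports as conjugation by $s_\alpha$. Since $w\Phi_t^+\subset\Phi^+$, this applies at each step of a reduced expression for $w$.

Consider the subalgebra of $\varepsilon_{w\theta}\CH\varepsilon_{w\theta}$ that appears in (F3) for $(\sG_x,w\theta)$. The composite isomorphism identifies it with the standard parabolic subalgebra for $\mathbf H$ at $x'$, and identifies $\varepsilon_{w\theta}\pi^{I_1}$ with $M_\pi$. The standard generators correspond, because each is determined by its support and the relation $(T-q)(T+1)=0$.

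Put $s'=\exp(2\pi\sqrt{-1}\,x')$, which has the same order as $x$. By (F1), (F3) and the first paragraph,
\[
\bO_X\le G\cdot\WF(\tau)=G\cdot\bj^{G_{s'}}(t,E_1\otimes\sgn)
\]
for some constituent $E_1$ of $\Res_{W_{s',t}}H^*(\CB_u)$. Proposition \ref{p:weyl} finishes the proof.
\end{proof}

\subsection{Totally ramified extensions}
Let $\sk'/\sk$ be totally ramified, with a chosen uniformizer $\varpi'$, and let $K_1'\subset\bG(\sk')$ be the analogue of $K_1$. Let $\mu=\theta\nu\delta^{1/2}$ be the unnormalized inducing character in \eqref{e:pi}. Define a tame character $\mu'$ of $\bT(\sk')$ by requiring that it induce $\theta$ on $\bT(\bF_q)$, and that $\mu'(y(\varpi'))=\mu(y(\varpi))$ for $y\in Y$. The vectors of level one in either principal series are functions on $\bG(\bF_q)$.

\begin{lemma}\label{l:transfer}
There is an irreducible subrepresentation $\pi'\subset\Ind_{\bB(\sk')}^{\bG(\sk')}\mu'$ such that $(\pi')^{K_1'}=\pi^{K_1}$ as spaces of functions on $\bG(\bF_q)$. Proposition \ref{p:par}(1) holds for $\pi'$, with the same $t$ and $u$ and with the apartment normalized by $\val(\varpi')=1$.
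\end{lemma}

\begin{proof}
By \eqref{e:group} and \eqref{e:quad}, the algebras $\CH$ for $\sk$ and $\sk'$ are identified. The $I_1$-fixed vectors in the principal series are the functions $f$ on the group \eqref{e:group} which transform on the left by $\mu$. Elements of length zero act on them by right translation. A computation in $SL_2$ shows that $(T_{n_a}f)(n)$ equals
\[
qf(nn_a)\qquad\text{or}\qquad f(nn_a)+\sum_{c\in\bF_q^\times}f(n\alpha^\vee(c)),
\]
according as $n\alpha$ is positive or negative. These formulas are the same for the two fields.

So $\pi^{I_1}$ is also a simple $\CH$-submodule of the principal series over $\sk'$. Let $\pi'$ be the corresponding irreducible subrepresentation. Every constituent of a principal series of $\bG(\bF_q)$ has vectors fixed by the image of $I_1$. Hence $\pi^{K_1}$ and $(\pi')^{K_1'}$ are both the $\bG(\bF_q)$-span of $\pi^{I_1}$. The last assertion holds because the proof of Proposition \ref{p:par} uses only the $\CH$-module $\pi^{I_1}$.
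\end{proof}

\section{\bf Reduction modulo $\ell$}\label{s:red}

\subsection{Restriction to fixed points}
The following lemma is a form of the Brauer homomorphism; compare \cite{TV}.

\begin{lemma}\label{l:brauer}
Let $\gamma$ be a continuous automorphism of order $\ell$ of a locally profinite group $\Gamma$. Let $\CU\subset\Gamma$ be a $\gamma$-stable open pro-$p$ subgroup, with a $\gamma$-invariant smooth character $\eta:\CU\to\Fl^\times$. Let $e$ and $e^\gamma$ be the idempotents attached to $(\CU,\eta)$ and $(\CU^\gamma,\eta)$, acting by right translation. If $f:\Gamma\to\Fl$ is $\gamma$-invariant and right invariant under an open subgroup, then
\[
(ef)|_{\Gamma^\gamma}=e^\gamma(f|_{\Gamma^\gamma}).
\]
\end{lemma}

\begin{proof}
Choose a $\gamma$-stable open normal subgroup $\CU'\subset\CU$ which fixes $f$ and lies in $\ker\eta$. For $g\in\Gamma^\gamma$,
\[
(ef)(g)=|\CU/\CU'|^{-1}\sum_{v\in\CU/\CU'}\eta(v)^{-1}f(gv).
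\]
The summand is constant on $\gamma$-orbits, so the orbits of size $\ell$ contribute zero. Since $\ell\ne p$, the fixed cosets form the group $\CU^\gamma/(\CU')^\gamma$. Its order is congruent to $|\CU/\CU'|$ modulo $\ell$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}
Let $\bar\mu$ be the reduction of $\mu$. It is unramified, because $\theta$ has $\ell$-power order. The $\Zl$-valued functions in $\pi$ form an invariant lattice. Let
\[
\bar\pi\subset\Ind_{\bB(\sk)}^{\bG(\sk)}\bar\mu
\]
be its reduction; the composition factors of $\bar\pi$ are the constituents of $r_\ell(\pi)$. Since $e_{x,X}$ is an idempotent preserving the lattice,
\begin{equation}\label{e:lattice}
e_{x,X}\bar\pi\neq0\iff e_{x,X}\pi\neq0 .
\end{equation}

We first prove (1). If $\Phi_t=\Phi$, then $\pi$ is a character twist of an Iwahori-spherical representation with real infinitesimal character. By \cite{CMBO}, $\WF(\pi)=\{d^\vee(u)\}=\{d_S^\vee(tu)\}$, and (1) follows from \eqref{e:lattice} and Lemma \ref{l:BM}.

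Assume now that $\Phi_t\neq\Phi$. Then $t\ne1$, so $\ell\mid q-1$. Put $S=\bar\pi^{K_1}$, a space of functions on $\bB(\bF_q)\backslash\bG(\bF_q)$. Let $V\subset\bar\pi$ be the subrepresentation generated by $S$. Taking $K_1$-invariants is exact, so $(\bar\pi/V)^{K_1}=0$. Hence $\sigma$ is a subquotient of $V$. By Lemma \ref{l:BM}, it is enough to prove that
\begin{equation}\label{e:goal}
e_{x,X}V\neq0\quad\Longrightarrow\quad\bO_X\le d_S^\vee(tu).
\end{equation}
Fix a pair $(x,X)$ with $e_{x,X}V\ne0$.

\smallskip
{\bf Step 1. A tower of fields.}
Choose $m\ge1$ such that $\ell^mx$ has order prime to $\ell$ and $\bar\mu$ takes values in $\bF_{\ell^m}$. Put $\varpi_0=\varpi$, choose $\varpi_{i+1}$ with $\varpi_{i+1}^\ell=\varpi_i$, and let $\sk_i=\sk(\varpi_i)$ for $0\le i\le m$. Since $\ell\mid q-1$, each extension $\sk_{i+1}/\sk_i$ is cyclic and totally ramified of degree $\ell$.

Apply Lemma \ref{l:transfer} to $\sk'=\sk_m$, obtaining $\mu'$ and $\pi'$. Let $\bar\mu_i$ be the restriction to $\bT(\sk_i)$ of the reduction of $\mu'$. These characters are unramified, hence Galois invariant. Moreover $\bar\mu_0=\bar\mu$, because
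\[
\bar\mu_0(y(\varpi))=\bar\mu(y(\varpi))^{\ell^m}=\bar\mu(y(\varpi)).
\]
Let $\CI_i=\Ind_{\bB(\sk_i)}^{\bG(\sk_i)}\bar\mu_i$. Its vectors of level one are the functions on $\bB(\bF_q)\backslash\bG(\bF_q)$, so each $f\in S$ defines a vector $f_i\in\CI_i$. By the Iwasawa decomposition, $f_{i+1}$ is Galois invariant, and its restriction to $\bG(\sk_i)$ is $f_i$.

Let $V_i\subset\CI_i$ be the subrepresentation generated by the vectors $f_i$, $f\in S$. Then $V_0=V$. By Lemma \ref{l:transfer}, $V_m$ is contained in the reduction $\bar\pi'$ of $\pi'$.

\smallskip
{\bf Step 2. A tower of idempotents.}
For the moment keep the normalization $\val(\varpi)=1$ on all the fields $\sk_i$. The reductive quotients at $x$ then form a chain $\sG_{x,0}\subset\dots\subset\sG_{x,m}$, where $\sG_{x,i}$ has the roots $\alpha$ with $\alpha(x)\in\ell^{-i}\mathbb Z$. We regard $X$, with its cocharacter $\lambda$, as a nilpotent element in each of their Lie algebras. We use on each the invariant form induced by one fixed form on the Lie algebra of $\bG$.

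This gives pro-$p$ groups $\CU_i\subset\bG(\sk_i)$, characters $\eta_i$ and idempotents $e_i$, with $e_0=e_{x,X}$. The group $\CU_i$ is the product of $\bT(\sk_i)_{0+}$ and of the root elements $x_\alpha(c)$, $c\in\sk_i$, such that
\[
\val(c)+\alpha(x)\ge0\ \text{ if }\langle\alpha,\lambda\rangle\le-2,\qquad \val(c)+\alpha(x)>0\ \text{ otherwise}.
\]
Let $\gamma$ generate $\operatorname{Gal}(\sk_{i+1}/\sk_i)$. The conditions above do not depend on $i$, so $\CU_{i+1}^\gamma=\CU_i$. Since $\gamma$ fixes $X$ and the form, $\eta_{i+1}$ is $\gamma$-invariant and restricts to $\eta_i$.

\smallskip
{\bf Step 3. Ascent.}
Suppose that $i<m$ and $e_iV_i\neq0$. Choose a vector
\[
F=\sum_jg_jf^{(j)}_i,\qquad g_j\in\bG(\sk_i),\quad f^{(j)}\in S,
\]
with $e_iF\ne0$. The vector $\widetilde F=\sum_jg_jf^{(j)}_{i+1}\in V_{i+1}$ is $\gamma$-invariant and restricts to $F$. By Lemma \ref{l:brauer}, $e_{i+1}\widetilde F$ restricts to $e_iF$. Thus $e_{i+1}V_{i+1}\neq0$.

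By induction $e_mV_m\ne0$, and so $e_m\pi'\neq0$. When the valuation of $\sk_m$ is normalized by $\val(\varpi_m)=1$, the point $x$ becomes $\ell^mx$. Its order is prime to $\ell$, and hence to the order of $t$. The orbit $\bO_X$ has not changed, since it is determined by $\lambda$. Proposition \ref{p:par}(1), applied to $\pi'$, gives \eqref{e:goal}. This proves (1).

\smallskip
For (2), take $X$ as in Proposition \ref{p:par}(2). By \eqref{e:lattice}, $e_{0,X}\sigma\neq0$ for some constituent $\sigma$ of $\bar\pi$. In particular $\sigma^{K_1}\neq0$. Part (1) and Lemma \ref{l:BM} give $\WF(\sigma)=\{d_S^\vee(tu)\}$. \qed

\subsection{Proof of Theorem \ref{t:real}}
For (1), take $\sigma$ from Theorem \ref{t:bound}(2). The character $\theta$ is trivial modulo $\ell$, while $q^{h/2}$ and $\delta$ are trivial on the centre. So $\sigma$ is a subquotient of an unramified principal series of $\bG_{\mathrm{ad}}(\sk)$. The image of $\bG'(\sk)$ in this group is open, normal and of finite index. The pullback of $\sigma$ is therefore a finite sum of irreducible representations conjugate under $\bG_{\mathrm{ad}}(\sk)$. Each of them has geometric wavefront set $\{\bO\}$.

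For (2), choose $\bG$ with simply connected derived group. Then $G^\vee$ has connected centre, so elements of finite order in the adjoint torus lift to elements of the same order in $T^\vee$.

By \cite{So,Lu3}, $\bO=\bO(j_{W_J}^WE)$, where $J$ is a proper subset of the affine Dynkin diagram of $G^\vee$ and $E$ is special. Choose a node outside $J$, with mark $n_0$. Truncated induction is transitive, and from a parabolic subgroup it preserves special representations. So we may enlarge $J$ to the complement of that node. Then $\bO=d_S^\vee(tu)$ with $t$ of order $n_0$. If $n_0\le5$, take $n=\max(n_0,2)$ and apply (1). In the classical types all marks are at most $2$.

The only remaining case is the node of mark $6$ in $E_8$, for which $W_J=S_6\times S_3\times S_2$. Any $E\neq\sgn$ is $j$-induced from the sign representation of a proper parabolic subgroup of $W_J$. We can then shrink $J$ and choose a different node. For $E=\sgn$, the orbit is $A_5+A_1$. \qed

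\section{\bf Classical groups}

We prove Theorem \ref{t:classical}. Since $q$ is odd, Theorem \ref{t:real}(2) shows that all orbits occur if $\ell=2$. Theorem \ref{t:real}(1) with $t=1$ shows that the special orbits occur for every $\ell$. It remains to exclude non-special orbits when $\ell$ is odd. We follow the argument of \cite{Mo,JLS}.

\begin{proposition}
Let $\ell$ be odd, and let $\sigma$ be an irreducible $\Fl$-representation of a split group of type $B$, $C$ or $D$. Then every orbit in $\WF(\sigma)$ is special.
\end{proposition}

\begin{proof}
Let $\bO\in\WF(\sigma)$. Choose $X\in\bO(\sk)$ whose orbit contributes to the local character expansion, and grade $\fg$ by an $\mathfrak{sl}_2$-triple for $X$. The twisted coinvariants of $\sigma$ for $\exp\bigoplus_{i\le-2}\fg(i)$ have the form $\omega\otimes\mathcal W$, where $\omega$ is the Heisenberg representation of the symplectic space $\fg(-1)$. The theorem of M\oe glin--Waldspurger \cite{MW} holds modulo $\ell$ by \cite[\S4]{Ts}. It says that $\mathcal W$ is nonzero and finite dimensional.

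Let $m_j$ be the multiplicity of $j$ in the partition of $\bO$. Let $i$ be a part which is odd in type $C$, or even in types $B$ and $D$. The centralizer of the triple has a factor $Sp(m_i)$, up to isogeny. Under a long root $SL_2$ of this factor, $\fg(-1)$ is a sum of trivial representations and of
\[
a_i=\sum_{j\not\equiv i\ (2)}m_j\min(i,j)
\]
copies of the standard representation. In type $C$, the parity of $a_i$ is that of the number of even parts greater than $i$. In types $B$ and $D$, it is that of the number of odd parts less than $i$. By the description of special partitions \cite[\S6.3]{CM}, $\bO$ is special if and only if all the $a_i$ are even.

Suppose some $a_i$ is odd. Then the metaplectic double cover of $Sp(\fg(-1))$ pulls back to the non-split double cover of this $SL_2(\sk)$ \cite{JLS}. The cover acts on $\omega$ by the modular Weil representation \cite{CT,Tr}, with the nontrivial element of the kernel acting by $-1$. As $SL_2(\sk)$ itself acts on $\omega\otimes\mathcal W$, the cover acts smoothly on $\mathcal W$, and that element again acts by $-1$.

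Since $\dim\mathcal W<\infty$, the kernel of the action on $\mathcal W$ is open and normal, so it maps onto $SL_2(\sk)$. Since $-1\neq1$ in $\Fl$, it maps isomorphically. This splits the cover, a contradiction.
\end{proof}

\begin{remark}
The condition $\sigma^{K_1}\neq0$ cannot be dropped from Theorem \ref{t:bound}. Let $\bG$ be classical and let $d_S^\vee(tu)$ be non-special. By Proposition \ref{p:par}(2) and \cite{Mo}, $\WF(\pi(t,u))$ contains a strictly larger orbit. By \eqref{e:lattice} and Lemma \ref{l:BM}, so does the wavefront set of some constituent of $r_\ell(\pi(t,u))$.
\end{remark}

\section{\bf Small representations and $G_2$}

If $u$ is principal in $H^\vee$, then $d_S^\vee(tu)=\bO(j_{W_t}^W\sgn)$, an orbit of dimension $|\Phi|-|\Phi_t|$. Table \ref{tab} lists some non-special orbits obtained in this way. By Theorem \ref{t:real}, each is the wavefront set of an irreducible $\Fl$-representation as soon as the order of $t$ divides $q-1$.

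\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G$ & $\ell$ & order of $t$ & $H^\vee$ & $d_S^\vee(tu)$ & dimension\\
\hline\hline
$B_n$, $n\ge2$ & $2$ & $2$ & $C_1\times C_{n-1}$ & $(2^2,1^{2n-3})$ & $4n-4$\\
$C_n$, $n\ge2$ & $2$ & $2$ & $D_n$ & $(2,1^{2n-2})$ & $2n$\\
\hline
$G_2$ & $3$ & $3$ & $A_2$ & $A_1$ & $6$\\
$G_2$ & $2$ & $2$ & $A_1\times A_1$ & $\widetilde A_1$ & $8$\\
\hline
$F_4$ & $2$ & $2$ & $B_4$ & $A_1$ & $16$\\
$F_4$ & $2$ & $4$ & $A_3\times A_1$ & $A_2+\widetilde A_1$ & $34$\\
$F_4$ & $3$ & $3$ & $A_2\times A_2$ & $\widetilde A_2+A_1$ & $36$\\
\hline
$E_8$ & $2$ & $2$ & $E_7\times A_1$ & $3A_1$ & $112$\\
$E_8$ & $3$ & $3$ & $A_8$ & $2A_2+2A_1$ & $168$\\
$E_8$ & $5$ & $5$ & $A_4\times A_4$ & $A_4+A_3$ & $200$\\
\hline
\end{tabular}
\medskip
\caption{Some non-special wavefront sets modulo $\ell$}\label{tab}
\end{table}

\begin{example}
Over $\mathbb C$, only three of the five nilpotent orbits of $G_2$ are wavefront sets \cite{JLS,LoSa}. This fact underlies the verification of \eqref{e:complex} for $G_2$ in \cite{CK1}. The two missing orbits are those in Table \ref{tab}.

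Take $q\equiv1\pmod3$, $H^\vee=SL_3$ and $u$ principal. Then $d^\vee(G^\vee\cdot u)=G_2(a_1)$, whereas $d_S^\vee(tu)=A_1$. At the vertex $x$ of order $3$, the set $\Phi_s$ consists of the long roots and $\Phi_t$ of the short roots. By (F3), the parahoric restriction of $\pi(t,u)$ at $x$ is generic for $SL_3(\bF_q)$, so it contributes the orbit $G_2(a_1)$. Thus coprimality is essential in Proposition \ref{p:par}. Theorem \ref{t:bound} says that, after reduction modulo $3$, this contribution comes entirely from constituents without $K_1$-fixed vectors.
\end{example}

\begin{thebibliography}{CMBO}

\bibitem[AA]{AA} P.~Achar, A.-M.~Aubert, \emph{Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu {\bf 6} (2007), 173--207.

\bibitem[AC]{AC} H.~Atobe, D.~Ciubotaru, \emph{Endoscopic transfer and the wavefront upper bound conjecture}, \texttt{arXiv:2602.22504}.

\bibitem[BM]{BM} D.~Barbasch, A.~Moy, \emph{Local character expansions}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 553--567.

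\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Finite Groups of Lie Type}, Wiley, 1985.

\bibitem[Ch]{Ch} R.~Chaneb, \emph{Basic sets for unipotent blocks of finite reductive groups in bad characteristic}, \texttt{arXiv:1807.11325}.

\bibitem[CT]{CT} G.~Chinello, D.~Turchetti, \emph{Weil representations and metaplectic groups over an integral domain}, \texttt{arXiv:1309.5181}.

\bibitem[CK1]{CK1} D.~Ciubotaru, J.-L.~Kim, \emph{The wavefront set: bounds for the Langlands parameter}, arXiv, March 2024.

\bibitem[CK2]{CK2} D.~Ciubotaru, J.-L.~Kim, \emph{Endoscopic wavefront sets of finite reductive groups and Sommers duality}, \texttt{arXiv:2612.47568}.

\bibitem[CMBO]{CMBO} D.~Ciubotaru, L.~Mason-Brown, E.~Okada, \emph{Wavefront sets of unipotent representations of reductive $p$-adic groups I}, \texttt{arXiv:2112.14354}.

\bibitem[CM]{CM} D.~Collingwood, W.~McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

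\bibitem[Co]{Co} S.~Cotner, \emph{Modular functoriality for finite groups}, \texttt{arXiv:2609.17060}.

\bibitem[DB]{DB} S.~DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002), 391--422.

\bibitem[DL]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem[Fe]{Fe} T.~Feng, \emph{Smith theory and cyclic base change functoriality}, Forum Math. Pi {\bf 12} (2024).

\bibitem[GT]{GT} F.~Gao, W.-Y.~Tsai, \emph{On the wavefront sets associated with theta representations}, Math. Z. {\bf 301} (2022).

\bibitem[HLLS]{HLLS} A.~Hazeltine, B.~Liu, C.-H.~Lo, F.~Shahidi, \emph{On the upper bound of wavefront sets of representations of $p$-adic groups}, \texttt{arXiv:2403.11976}.

\bibitem[HV]{HV} G.~Henniart, M.-F.~Vign\'eras, \emph{Representations of $GL_n(D)$ near the identity}, \texttt{arXiv:2305.06581}.

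\bibitem[JLS]{JLS} D.~Jiang, B.~Liu, G.~Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory {\bf 20} (2016), 419--450.

\bibitem[Ka]{Ka} D.~Kazhdan, \emph{Proof of Springer's hypothesis}, Israel J. Math. {\bf 28} (1977), 272--286.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. {\bf 87} (1987), 153--215.

\bibitem[LoSa]{LoSa} H.~Y.~Loke, G.~Savin, \emph{On minimal representations of Chevalley groups of type $D_n$, $E_n$ and $G_2$}, Math. Ann. {\bf 340} (2008), 195--208.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Ann. of Math. Studies {\bf 107}, 1984.

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. {\bf 94} (1992), 139--179.

\bibitem[Lu3]{Lu3} G.~Lusztig, \emph{Unipotent classes and special Weyl group representations}, J. Algebra {\bf 321} (2009), 3418--3449.

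\bibitem[Mo]{Mo} C.~M\oe glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer. J. Math. {\bf 118} (1996), 1313--1346.

\bibitem[MW]{MW} C.~M\oe glin, J.-L.~Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. {\bf 196} (1987), 427--452.

\bibitem[Ok]{Ok} E.~Okada, \emph{The wavefront set over a maximal unramified field extension}, \texttt{arXiv:2107.10591}.

\bibitem[Re1]{Re1} M.~Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. {\bf 520} (2000), 37--93.

\bibitem[Re2]{Re2} M.~Reeder, \emph{Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series representations}, Represent. Theory {\bf 6} (2002), 101--126.

\bibitem[Ro]{Ro} A.~Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 361--413.

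\bibitem[So]{So} E.~Sommers, \emph{Lusztig's canonical quotient and generalized duality}, J. Algebra {\bf 243} (2001), 790--812.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. {\bf 36} (1976), 173--207.

\bibitem[SS]{SS} T.~A.~Springer, R.~Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. {\bf 131} (1970), 167--266.

\bibitem[Ta]{Ta} J.~Taylor, \emph{Generalized Gelfand--Graev representations in small characteristics}, Nagoya Math. J. {\bf 224} (2016), 93--167.

\bibitem[TV]{TV} D.~Treumann, A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. {\bf 183} (2016), 177--228.

\bibitem[Tr]{Tr} J.~Trias, \emph{Modular Weil representation and compatibility of cuspidals with congruences}, \texttt{arXiv:2601.16132}.

\bibitem[Ts]{Ts} C.-C.~Tsai, \emph{Local characters of mod-$\ell$ representations of a $p$-adic reductive group}, \texttt{arXiv:2510.20509}.

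\bibitem[Vi1]{Vi1} M.-F.~Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\ne p$}, Progr. Math. {\bf 137}, Birkh\"auser, 1996.

\bibitem[Vi2]{Vi2} M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann. {\bf 331} (2005), 523--556.

\end{thebibliography}
\end{document}
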